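\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kC}{\kappa_{\CC}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\fhat}[1]{\widehat{\chi_{#1}}}
\DeclareMathOperator{\diam}{diam}
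\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Complex Fourier zeros of convex bodies:\\ two questions of Benguria, Levitin, and Parnovski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform of the characteristic function of a convex body is entire, and we are interested in its complex zeros closest to the origin. In 2009, Benguria, Levitin, and Parnovski suggested that their modulus is largest for a ball among all convex bodies of the same volume, and that it never exceeds the square root of the second Dirichlet eigenvalue. We show that both statements are false: the first in every dimension $d\ge2$, and the second in all sufficiently high dimensions. The counterexamples are small perturbations of a ball, and for the second statement such perturbations cannot be centrally symmetric. Both inequalities do hold up to a factor independent of the dimension, and the first problem always has a maximiser.
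\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{The functional \texorpdfstring{$\kC$}{kappa C}}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain, and let
\[
\fhat{\Omega}(\zeta):=\int_\Omega \er^{\ir\zeta\cdot x}\dd x,\qquad \zeta\in\CC^d .
\]
The dot product is always bilinear, whereas $|\zeta|$ denotes the Hermitian norm. Following \cite{BLP09}, set
\[
\kC(\Omega):=\inf\{|\zeta|:\zeta\in\CC^d,\ \fhat{\Omega}(\zeta)=0\},
\]
and define $\kappa(\Omega)\ge\kC(\Omega)$ in the same way using real zeros only. Both quantities are invariant under rigid motions and homogeneous of degree $-1$ under dilations. We call $\Omega$ \emph{balanced} if $\Omega=-\Omega$. We write $\Omega^\ast$ for a ball with $|\Omega^\ast|=|\Omega|$, and $\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$ for the Dirichlet eigenvalues of the Laplacian. For the unit ball $\BB$,
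\[
\kC(\BB)=\kappa(\BB)=\sqrt{\lambda_2(\BB)}=j,
\]
where $j:=j_{d/2,1}$ is the first positive zero of the Bessel function $J_{d/2}$.

Benguria, Levitin, and Parnovski conjectured that $\kappa(\Omega)\le\kappa(\Omega^\ast)$ and $\kappa(\Omega)\le\sqrt{\lambda_2(\Omega)}$ for convex balanced domains \cite[Conjectures 2.2 and 2.3]{BLP09}. They observed that both bounds fail for thin triangles, and suggested \cite[\S3]{BLP09} that complex zeros might restore them without any symmetry assumption. This raises two questions: does every bounded convex domain satisfy
\begin{equation}\label{eq:Q1}
\kC(\Omega)\le\kappa(\Omega^\ast),
\end{equation}
and does it satisfy
\begin{equation}\label{eq:Q2}
\kC(\Omega)\le\sqrt{\lambda_2(\Omega)}\,?
\end{equation}

The conjecture $\kappa(\Omega)\le\kappa(\Omega^\ast)$ was recently disproved in \cite{GGLPP26}, by regular polygons in the plane and by thin bipyramids for $d\ge3$. That paper concerns real zeros only, and a counterexample to the weaker inequality \eqref{eq:Q1} must have no zeros in a whole ball of $\CC^d$. In fact, it follows from Theorem~\ref{thm:diam} below that very elongated bodies, including thin bipyramids, satisfy both \eqref{eq:Q1} and \eqref{eq:Q2}.

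We answer both questions in the negative.

\subsection{The volume inequality}

\begin{theorem}[Counterexamples to \eqref{eq:Q1}]\label{thm:volume}
Let $d\ge2$ and $k\ge2$. There exist smooth convex balanced domains $\Omega\subset\R^d$, arbitrarily $C^k$-close to $\BB$, such that
\[
\kC(\Omega)>\kappa(\Omega^\ast).
\]
\end{theorem}

Since $\kappa\ge\kC$, it also follows that in no dimension $d\ge2$ is the ball a local maximiser of $\kappa$ at fixed volume. For $d=2$ and the Hausdorff metric, this last fact is contained in \cite{GGLPP26}.

\subsection{The eigenvalue inequality}

\begin{theorem}[Counterexamples to \eqref{eq:Q2}]\label{thm:eigen}
There exists $d_0$ such that for every $d\ge d_0$ there are convex domains of revolution $\Omega\subset\R^d$ with real-analytic boundary, arbitrarily $C^\infty$-close to $\BB$, for which
\[
\kC(\Omega)>\sqrt{\lambda_2(\Omega)}.
\]
\end{theorem}

These domains have no centre of symmetry. Near the ball, this cannot be avoided.

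\begin{theorem}\label{thm:balanced}
For every $d\ge2$ there exists $\delta>0$ such that each convex balanced domain with $(1-\delta)\BB\subset\Omega\subset(1+\delta)\BB$, other than a ball, satisfies
\[
\kC(\Omega)\le\kappa(\Omega)<\sqrt{\lambda_2(\Omega)}.
\]
\end{theorem}

Thus \cite[Conjecture 2.3]{BLP09} holds in a full neighbourhood of the ball. The closest earlier result is \cite[Theorem 2.7]{BLP09}, which treats a fixed one-parameter family of perturbations of the disk. The distinction matters: that theorem also gives $\kappa(\Omega)\le\kappa(\Omega^\ast)$ at the start of each such family, although this inequality fails in every neighbourhood of the disk.

We do not compute $d_0$, and Theorem~\ref{thm:eigen} says nothing about low dimensions.

\begin{problem}
What is the smallest dimension in which \eqref{eq:Q2} fails? Does it hold in the plane?
\end{problem}

\subsection{A diameter bound and existence of maximisers}

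Convex balanced planar domains satisfy $\kappa(\Omega)\le4\pi/\diam\Omega$, see \cite{Za84} and \cite[Theorem 4.1]{BLP09}. No bound of this form holds for real zeros when $d\ge3$ \cite[Remark 4.11]{BLP09}. For complex zeros, it holds in all dimensions and needs no symmetry.

\begin{theorem}\label{thm:diam}
Every bounded convex domain $\Omega\subset\R^d$ satisfies
\[
\kC(\Omega)\le\frac{32\,d}{\diam\Omega}.
\]
\end{theorem}

As $j>d/2$, the ball shows that the linear growth in $d$ is optimal.

\begin{corollary}\label{cor:max}
Every bounded convex domain satisfies
\[
\kC(\Omega)\le32\,\kappa(\Omega^\ast)\qquad\text{and}\qquad\kC(\Omega)\le32\sqrt{\lambda_1(\Omega)}.
\]
For every $d\ge2$, the functional $\kC$ attains its maximum over convex domains of given volume, and no maximiser is a ball.
\end{corollary}

By contrast, the supremum of $\kappa$ at fixed volume is infinite for $d\ge3$, even among balanced domains \cite{GGLPP26}.

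\subsection{Ideas of the proofs}\label{ssec:ideas}

For Theorem~\ref{thm:volume}, we add to the ball a rapidly oscillating perturbation which preserves the volume. At the first zero of $\fhat{\BB}$ the linear and quadratic corrections disappear, and the sign of the cubic one decides. This cancellation was used for regular polygons in \cite[\S4]{GGLPP26}. In place of the polygons we construct, on a sphere of any dimension, a profile with constant local variance and positive local skewness.

Theorem~\ref{thm:eigen} rests on a different, quadratic, effect. To first order, an odd perturbation of size $\varepsilon$ moves the nearest zeros off the real space without changing their modulus. An even correction of size $\varepsilon^2$ then keeps all of them outside the complex ball of radius $j-O(\varepsilon^3)$. The effect of both perturbations on $\lambda_2$ is controlled by an explicit quadratic form in the odd one. This form has a tridiagonal limit as $d\to\infty$, and we find a vector on which the limit is negative. The margin is small, but it is computed exactly.

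Theorem~\ref{thm:balanced} is proved by counting the negative directions of a Robin form. Theorem~\ref{thm:diam} combines Pr\'ekopa's theorem with an estimate for a harmonic function.

The following notation is used throughout. Let $\Sp$ be the unit sphere of $\R^d$, let $\av{\cdot}$ denote the mean over $\Sp$, and write $x=r\theta$ with $\theta\in\Sp$. The \emph{radial function} $R$ of $\Omega$ is defined by $\Omega=\{r\theta:0\le r<R(\theta)\}$. For a function $h$ on $\Sp$, we denote by $h_\ell$ its spherical harmonic component of degree $\ell$, extended to $\CC^d$ as a homogeneous polynomial. With $\nu:=d/2$, put
\[
U_\ell(r):=\frac{r^{1-\nu}J_{\nu+\ell-1}(jr)}{J_{\nu+1}(j)},\qquad
V_\ell:=U_\ell'(1)+(\nu-1)U_\ell(1),\qquad
W:=\frac{U_0'}{j^2},
\]
and $\mathfrak c:=\Gamma(\nu)(2/j)^{\nu-1}J_{\nu+1}(j)>0$. Finally, set
\[
F_\Omega(\zeta):=\frac{\fhat{\Omega}(j\zeta)}{\mathfrak c\,|\Sp|},\qquad
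Q_\Omega(u,v):=\frac1{|\Sp|}\int_\Omega\left(\nabla u\cdot\nabla v-j^2uv\right)\dd x,
\]
and $Q_\Omega(u):=Q_\Omega(u,u)$, for real-valued $u,v$. The zeros of $F_\Omega$ nearest to the origin have modulus $\kC(\Omega)/j$.

\subsection{Organisation of the paper}

The two families of counterexamples are constructed in \S\ref{sec:volume} and \S\ref{sec:eigen}. Balanced domains are treated in \S\ref{sec:balanced}, and the diameter bound in \S\ref{sec:diam}. These sections can be read independently. The properties of $U_\ell$ and $F_\BB$ that we need are collected in Lemma~\ref{lem:bessel} of Appendix~\ref{app:bessel}.

\section{Oscillating perturbations: proof of Theorem~\ref{thm:volume}}\label{sec:volume}

\subsection{The profile}

Fix $\tau\in(4/\sqrt{17},1)$, and let $\mathcal C:=\{\theta\in\Sp:|\theta_1|>\tau\}$. Choose smooth even functions $\psi_1,\psi_2\ge0$ on $\Sp$ with $\psi_1^2+\psi_2^2=1$, such that $\psi_2$ is supported in $\mathcal C$ and $\psi_1$ vanishes near the poles $(\pm1,0,\dots,0)$. The function $\Psi:=\psi_1^3+\psi_2^3$ takes values in $[0,1]$ and equals $1$ outside $\mathcal C$. With $p(t):=\cos t+\cos2t$, define the even function
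\[
G_N(\theta):=\psi_1(\theta)\,p(N\theta_1)+\psi_2(\theta)\,p(N\theta_2)-\mu_N,
\]
where the constant $\mu_N$ is chosen so that $\av{G_N}=0$.

\begin{lemma}\label{lem:profile}
As $N\to\infty$,
\begin{gather*}
\av{G_N\varphi}=O(N^{-\infty}),\qquad
\av{G_N^2\varphi}=\av{\varphi}+O(N^{-\infty}),\\
\av{G_N^3\varphi}=\tfrac34\av{\Psi\varphi}+O(N^{-\infty}),
\end{gather*}
uniformly for $\varphi$ in bounded subsets of $C^\infty(\Sp)$.
\end{lemma}

\begin{proof}
The first three powers of $G_N+\mu_N$ are linear combinations of the functions
\[
\psi_1^{a}\psi_2^{b}\,\er^{\ir N(k_1\theta_1+k_2\theta_2)},\qquad a+b\le3,\quad |k_1|\le2a,\quad|k_2|\le2b,
\]
with integer $k_1,k_2$. If $(k_1,k_2)\ne0$, the phase is stationary only at the two points of $\Sp$ proportional to $(k_1,k_2,0,\dots,0)$. When $k_2=0$, these are the poles, and $a\ge1$. When $k_2\ne0$, we have $b\ge1$ and $|k_1|\le4$, so these points satisfy $|\theta_1|\le4/\sqrt{17}$. In both cases they lie outside the support of the amplitude, and repeated integration by parts shows that the term contributes $O(N^{-\infty})$. In particular, $\mu_N=O(N^{-\infty})$. The terms with $k_1=k_2=0$ give the stated main terms, because the means of $p$, $p^2$ and $p^3$ over a period are $0$, $1$ and $\frac34$.
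\end{proof}

\subsection{Location of the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put $\varepsilon:=N^{-k-1}$, and let $\Omega_N$ have the radial function $(1+d\varepsilon G_N)^{1/d}$. This function tends to $1$ in $C^k$, so $\Omega_N$ is convex for large $N$. It is balanced, and $|\Omega_N|=|\BB|$ because $\av{G_N}=0$.

We use the radial variable $s=(r^d-1)/d$, for which $\mathrm ds=r^{d-1}\dd r$, and write
\[
E(s):=\mathfrak c^{-1}\exp\left(\ir j(1+sd)^{1/d}\zeta\cdot\theta\right).
\]
Then $F_{\Omega_N}(\zeta)=F_\BB(\zeta)+\langle\int_0^{\varepsilon G_N}E(s)\dd s\rangle$. Let $\rho^2=\zeta\cdot\zeta$. By Lemma~\ref{lem:bessel}, $\av{E(s)}=U_0(\rho(1+sd)^{1/d})$ and $F_\BB(\zeta)=f(\rho)$, where $f(\rho)=-W(\rho)/\rho$. Taylor's formula and Lemma~\ref{lem:profile} therefore give, uniformly for $|\zeta|\le2$,
\begin{equation}\label{eq:cubic}
F_{\Omega_N}(\zeta)=f(\rho)+\frac{\varepsilon^2}2\rho\,U_0'(\rho)+\varepsilon^3T(\zeta)+O(\varepsilon^4),
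\qquad T(\zeta):=\frac18\av{\Psi E''(0)}.
\end{equation}
For $\zeta\in\Sp$ we have $\av{E''(0)}=U_0''(1)+(1-d)U_0'(1)=j^2$, and $E''(0)$ is bounded in terms of $d$ alone. Hence we may fix $\tau$ so close to $1$ that $\re T>j^2/9$ on $\Sp$.

We claim that $\kC(\Omega_N)>j(1+j^2\varepsilon^3/9)$ for all large $N$. Otherwise, along a subsequence, $F_{\Omega_N}$ has zeros $\zeta_N$ with $|\zeta_N|\le1+j^2\varepsilon^3/9$ which converge to a zero $\zeta_\infty$ of $F_\BB$. By Lemma~\ref{lem:bessel}(iii), $\zeta_\infty\in\Sp$, so we can choose $\rho_N=(\zeta_N\cdot\zeta_N)^{1/2}\to1$. Since $f(1)=U_0'(1)=0$ and $f'(1)=-1$, the first two terms in \eqref{eq:cubic} add up to $-(\rho_N-1)(1+o(1))$. Consequently,
\[
|\zeta_N|\ge|\rho_N|\ge\re\rho_N=1+\left(\re T(\zeta_\infty)+o(1)\right)\varepsilon^3,
\]
which contradicts the choice of $\zeta_N$.
\end{proof}

\section{Odd perturbations: proof of Theorem~\ref{thm:eigen}}\label{sec:eigen}

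\subsection{Plan of the proof}

Let $h$ be an odd, and $g$ an even, real polynomial on $\Sp$. For small $\varepsilon>0$, the domain $\Omega_\varepsilon$ with the radial function
\[
R=1+\varepsilon h+\varepsilon^2g
\]
is convex and has real-analytic boundary. Introduce the real polynomials
\begin{gather}
\beta:=\sum_{\ell\text{ odd}}\ir^{\ell-1}U_\ell(1)\,h_\ell,\qquad
\beta^\sharp:=\sum_{\ell\text{ odd}}\ir^{\ell-1}U_\ell'(1)\,h_\ell,\notag\\
M:=\sum_{m\text{ even}}\ir^m\left(U_m(1)\left(g+\tfrac{d-1}2h^2\right)_m+\tfrac12U_m'(1)\,(h^2)_m\right).\label{eq:M}
\end{gather}
As $U_m(1)\ne0$ for even $m$, each $h$ determines a unique $g$ for which
\begin{equation}\label{eq:choice}
M=\tfrac14|\nabla_\Sp\beta|^2+\beta\left(\nu\beta+\beta^\sharp\right)\qquad\text{on }\Sp,
\end{equation}
where $\nabla_\Sp$ is the spherical gradient. We always take this $g$. If $h$ depends on $\theta_1$ only, then so does $g$. In the next two propositions, constants may depend on $d$ and $h$.

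\begin{proposition}\label{prop:zeros}
As $\varepsilon\to0$, we have $\kC(\Omega_\varepsilon)\ge j-O(\varepsilon^3)$.
\end{proposition}

Put $z:=\theta_1h$, and define the quadratic form
\begin{equation}\label{eq:E}
\E_d(h):=\frac14\av{\theta_1^2|\nabla_\Sp\beta|^2}
+\av{\theta_1^2\beta\,(\nu\beta+\beta^\sharp)}
+\sum_{m\text{ even}}\frac{V_m}{U_m(1)}\av{z_m^2}
+\frac12\av{h^2}.
\end{equation}

\begin{proposition}\label{prop:eigen}
If $\E_d(h)<0$, then $\lambda_2(\Omega_\varepsilon)\le j^2-c\,\varepsilon^2$ for some $c>0$ and all small $\varepsilon$.
\end{proposition}

\begin{proposition}\label{prop:negative}
For all sufficiently large $d$, there is an odd polynomial $h$ in $\theta_1$ with $\E_d(h)<0$.
\end{proposition}

With $h$ from Proposition~\ref{prop:negative}, the other two propositions give
\[
\kC(\Omega_\varepsilon)^2-\lambda_2(\Omega_\varepsilon)\ge c\,\varepsilon^2-O(\varepsilon^3)>0
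\]
for small $\varepsilon$, and Theorem~\ref{thm:eigen} follows.

\begin{remark}
The function $h=\theta_1$ is an infinitesimal translation, so $\E_d$ should vanish on it. Indeed, in this case $\beta=0$, and \eqref{eq:E} reduces to
\[
\frac{\nu-1}{d^2}-(\nu+1)\left(\frac3{d(d+2)}-\frac1{d^2}\right)+\frac1{2d}=0 .
\]
\end{remark}

\subsection{Proofs of Propositions~\ref{prop:zeros} and~\ref{prop:eigen}}

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
Let $\zeta$ be a zero of $F_{\Omega_\varepsilon}$ with $|\zeta|\le1$; if there is none, there is nothing to prove. All estimates below are uniform over such zeros. By Lemma~\ref{lem:bessel}(iii), the distance from $\zeta$ to $\Sp$ tends to zero with $\varepsilon$. We can thus write $\zeta=\rho\,\omega$, where $\omega\cdot\omega=1$ and $\rho=1+s$ with $s=o(1)$. Separating the real and imaginary parts of $\omega$, we get
\[
\omega=\sqrt{1+|\eta|^2}\,\omega_0+\ir\eta,\qquad\omega_0\in\Sp,\quad\eta\in\R^d,\quad\eta\cdot\omega_0=0,\quad\eta=o(1).
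\]

Taylor's formula gives
\[
\int_1^R\er^{\ir jr\zeta\cdot\theta}r^{d-1}\dd r
=\left(\varepsilon h+\varepsilon^2g+\frac{\varepsilon^2h^2}2(d-1+\ir j\zeta\cdot\theta)\right)\er^{\ir j\zeta\cdot\theta}+O(\varepsilon^3).
\]
Average this over $\theta$, using \eqref{eq:FH} and its derivative in $\rho$. Since $f(1)=0$, $f'(1)=-1$ and $f''(1)=d+1$, we find first that $s=O(\varepsilon)$, and then that
\[
0=F_{\Omega_\varepsilon}(\zeta)=-s+\frac{d+1}2s^2+\ir\varepsilon\beta(\omega)+\ir\varepsilon s\beta^\sharp(\omega)+\varepsilon^2M(\omega)+O(\varepsilon^3).
\]
Hence $s=\ir\varepsilon\beta(\omega)+O(\varepsilon^2)$. Substituting this into the quadratic terms, and using $\log\rho=s-s^2/2+O(\varepsilon^3)$, we obtain
\begin{equation}\label{eq:logrho}
\log\rho=\ir\varepsilon\beta(\omega)+\varepsilon^2\left(M-\nu\beta^2-\beta\beta^\sharp\right)(\omega)+O(\varepsilon^3).
\end{equation}
By \eqref{eq:choice}, the coefficient of $\varepsilon^2$ equals $\frac14|\nabla_\Sp\beta(\omega_0)|^2+O(|\eta|)$. Moreover,
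\[
\im\beta(\omega)=\eta\cdot\nabla_\Sp\beta(\omega_0)+O(|\eta|^2),\qquad
\log|\omega|=\tfrac12\log\left(1+2|\eta|^2\right)=|\eta|^2+O(|\eta|^4).
\]
Adding $\log|\omega|$ to the real part of \eqref{eq:logrho} yields
\[
\log|\zeta|=X^2+O\left((\varepsilon+|\eta|)^3\right),\qquad X:=\left|\eta-\frac\varepsilon2\nabla_\Sp\beta(\omega_0)\right|.
\]
The remainder is $O(X^3+\varepsilon^3)$, and $X=o(1)$. Therefore $\log|\zeta|\ge-O(\varepsilon^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Write $Q:=Q_{\Omega_\varepsilon}$. The function
\[
v:=W(r)\,\theta_1-\varepsilon\sum_{m\text{ even}}\frac{U_m(r)}{U_m(1)}\,z_m(\theta)
\]
solves $\Delta v+j^2v=0$ in $\R^d$, and is thus $Q$-orthogonal to $H_0^1(\Omega_\varepsilon)$. By Lemma~\ref{lem:bessel}(ii), the terms of order $\varepsilon$ cancel on $\partial\Omega_\varepsilon$, and $v(R(\theta)\theta)=\varepsilon^2q(\theta)+O(\varepsilon^3)$ in $C^1(\Sp)$, where
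\[
q:=\theta_1\left(g-\frac{d-1}2h^2\right)-h\sum_{m\text{ even}}\frac{U_m'(1)}{U_m(1)}\,z_m .
\]
Extend these boundary values to a function $\widetilde v$ on $\Omega_\varepsilon$ whose $C^1$ norm is $O(\varepsilon^2)$, and set $\phi:=v-\widetilde v\in H_0^1(\Omega_\varepsilon)$. Since $Q(v,\phi)=0$, and $\partial_nv=\theta_1+O(\varepsilon)$ on the boundary, Green's formula gives
\begin{equation}\label{eq:Qphi}
Q(\phi)=-Q(\widetilde v,v)+Q(\widetilde v)=-\varepsilon^2\av{q\,\theta_1}+O(\varepsilon^3).
\end{equation}

To eliminate $g$, we test \eqref{eq:M} against $\theta_1^2$, whose harmonic components are $\frac1d$ and $\theta_1^2-\frac1d$. As $\ir^mU_m(1)=-1$ for $m=0,2$, while $U_0'(1)=0$ and $U_2'(1)=-d$,
\[
\av{M\theta_1^2}=-\av{\left(g+\tfrac{d-1}2h^2\right)\theta_1^2}+\tfrac d2\av{h^2\left(\theta_1^2-\tfrac1d\right)}
=-\av{g\theta_1^2}+\tfrac12\av{z^2}-\tfrac12\av{h^2}.
\]
Together with \eqref{eq:choice}, this shows that
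\[
-\av{q\,\theta_1}=\av{M\theta_1^2}+\frac12\av{h^2}+\frac{d-2}2\av{z^2}+\sum_{m\text{ even}}\frac{U_m'(1)}{U_m(1)}\av{z_m^2}=\E_d(h).
\]

Finally, since $\lambda_1(\BB)<j^2$, we can fix $\phi_0\in C_0^\infty(\BB)$ with $Q_\BB(\phi_0)<0$. For small $\varepsilon$ it is supported in $\Omega_\varepsilon$, and $Q(\phi_0,\phi)=-Q(\phi_0,\widetilde v)=O(\varepsilon^2)$. If $\E_d(h)<0$, then \eqref{eq:Qphi} implies that
\[
Q(a\phi_0+b\phi)\le-c'\left(a^2+\varepsilon^2b^2\right),\qquad a,b\in\R,
\]
for some $c'>0$ and all small $\varepsilon$. In particular, $\phi_0$ and $\phi$ are linearly independent. Their $L^2$ norms are bounded, so the min-max principle completes the proof.
\end{proof}

\subsection{The limit of large dimension}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Let $Y_\ell$ be the Gegenbauer polynomials in $\theta_1$, orthonormal with respect to $\av{\cdot}$. They are spherical harmonics of degree $\ell$, and
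\[
\theta_1Y_\ell=a_{\ell+1}Y_{\ell+1}+a_\ell Y_{\ell-1},\qquad
a_\ell=\left(\frac{\ell(\ell+d-3)}{(2\ell+d-2)(2\ell+d-4)}\right)^{1/2},
\]
so that $\sqrt d\,a_\ell\to\sqrt\ell$ as $d\to\infty$. Fix a finitely supported real sequence $\gamma_3,\gamma_5,\dots$, independent of $d$, put $\gamma_1:=0$, and take
\[
h:=\sum_{\ell\text{ odd}}\ir^{\ell-1}\gamma_\ell Y_\ell .
\]
Then
\[
\beta=\sum_{\ell\text{ odd}} U_\ell(1)\gamma_\ell Y_\ell,\qquad
\nu\beta+\beta^\sharp=\sum_{\ell\text{ odd}}\left(V_\ell+U_\ell(1)\right)\gamma_\ell Y_\ell .
\]
For the rest of the proof, $m$ runs over $2,4,6,\dots$. Set
\[
p_m:=\sqrt m\,\gamma_{m-1},\qquad q_m:=\sqrt{m+1}\,\gamma_{m+1},\qquad b_m:=(m-2)p_m+mq_m .
\]
By Lemma~\ref{lem:bessel}(iv), the coefficients of $Y_m$ in the functions
\[
d^{1/2}\,\theta_1\beta,\qquad d^{-1/2}\,\theta_1(\nu\beta+\beta^\sharp),\qquad d^{1/2}z
\]
converge to $b_m$, $-\frac12(p_m+q_m)$ and $\ir^m(q_m-p_m)$, respectively. Their coefficients of $Y_0$ vanish. Since $-\Delta_\Sp\theta_1=(d-1)\theta_1$, integration by parts gives
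\[
\av{\theta_1^2|\nabla_\Sp\beta|^2}
=\av{|\nabla_\Sp(\theta_1\beta)|^2}-(d-1)\av{(\theta_1\beta)^2}
=\sum_m(m-1)(m+d-1)\av{(\theta_1\beta)_m^2}.
\]
All sums have a fixed finite number of terms. Passing to the limit in \eqref{eq:E}, we conclude that $\E_d(h)$ tends to
\begin{equation}\label{eq:Einf}
\E_\infty:=\sum_m\left(\frac{m-1}4b_m^2-\frac{b_m(p_m+q_m)}2-\frac{(q_m-p_m)^2}{2(m-1)}+\frac{q_m^2}{2(m+1)}\right).
\end{equation}
It suffices to find one sequence $(\gamma_\ell)$ for which $\E_\infty<0$.

The numbers $c_m:=2^{-m}\binom m{m/2}$ decrease to zero and satisfy $mc_m=(m-1)c_{m-2}$. For a large even $L$, put
\[
\sigma_m:=\max\{c_m-c_L,0\},\qquad t_m:=\frac{\sigma_m}m,\qquad
\gamma_{m+1}:=\frac{\ir^m\,t_m}{\sqrt{(m+1)c_m}},
\]
and $\sigma_0=t_0:=0$. Then
\[
p_m=-\frac{\ir^m\,t_{m-2}}{\sqrt{c_m}},\qquad q_m=\frac{\ir^m\,t_m}{\sqrt{c_m}},\qquad b_m=\frac{\ir^m(\sigma_m-\sigma_{m-2})}{\sqrt{c_m}},
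\]
and \eqref{eq:Einf} becomes $\E_\infty=\sum_mA_m-\sum_mD_m$, where
\begin{align*}
A_m&:=\frac{m-1}{4c_m}(\sigma_m-\sigma_{m-2})^2,\\
D_m&:=\frac1{2c_m}\left((\sigma_m-\sigma_{m-2})(t_m-t_{m-2})+\frac{(t_m+t_{m-2})^2}{m-1}-\frac{t_m^2}{m+1}\right).
\end{align*}

We have $A_2\le c_2/4$. For $m\ge4$, the bound $|\sigma_m-\sigma_{m-2}|\le c_{m-2}-c_m=c_m/(m-1)$ gives $A_m\le(c_{m-2}-c_m)/4$. Hence
\[
\sum_mA_m\le\frac{c_2}2=\frac14 .
\]
Every $D_m$ is nonnegative: the differences $\sigma_m-\sigma_{m-2}$ and $t_m-t_{m-2}$ have the same sign, and the second term dominates the third. We keep only $D_2$, $D_4$ and $D_6$. As $L\to\infty$, the relevant quantities have the following limits:
\[
\begin{array}{c|ccc}
\toprule
m&\sigma_m\to c_m&t_m&D_m\\\midrule
2&1/2&1/4&1/6\\
4&3/8&3/32&439/5760\\
6&5/16&5/96&2087/201600\\
\bottomrule
\end{array}
\]
Therefore
\[
\limsup_{L\to\infty}\E_\infty\le\frac14-\frac16-\frac{439}{5760}-\frac{2087}{201600}=-\frac{163}{50400}<0 .
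\]
We fix $L$ with $\E_\infty<0$. Then $\E_d(h)<0$ for all sufficiently large $d$.
\end{proof}

\section{Balanced perturbations: proof of Theorem~\ref{thm:balanced}}\label{sec:balanced}

\subsection{Plan of the proof}

Suppose that the theorem fails. Then there is a sequence of convex balanced domains $\Omega$, none of them a ball, which converge to $\BB$ and satisfy $\lambda_2(\Omega)\le\kappa(\Omega)^2$. We suppress the index, and all limits are taken along this sequence. The function $F_\Omega$ is real on $\R^d$, and $f$ changes sign at its first positive zero $1$, so $\kappa(\Omega)\to j$. After rescaling we may assume that $\kappa(\Omega)=j$, whence
\begin{equation}\label{eq:hyp}
F_\Omega\ge0\ \text{ on }\Sp,\qquad\lambda_2(\Omega)\le j^2 .
\end{equation}
Write $R=1+h$ and $\|h\|:=\av{h^2}^{1/2}>0$. Then $h\to0$ uniformly. By convexity, the outer normal $n$ at $x\in\partial\Omega$ satisfies $x\cdot n\ge\min R$, so $\nabla_\Sp h\to0$ in $L^\infty$ as well.

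Choose $\alpha\ge0$ such that $U_\ell'(1)\ne\alpha U_\ell(1)$ for all odd $\ell$, and consider the Robin form
\[
Q^\alpha_\Omega(u,v):=Q_\Omega(u,v)-\frac\alpha{|\Sp|}\int_{\partial\Omega}uv
\]
on the space $H^1_{\mathrm{odd}}(\Omega)$ of odd functions. Let $\mathcal L$ be the span of the functions $U_\ell(r)Y(\theta)$, where $Y$ is a spherical harmonic of odd degree $\ell\ge3$ with $U_\ell'(1)<\alpha U_\ell(1)$. The form $Q^\alpha_\BB$ is negative definite on $\mathcal L$, so $\dim\mathcal L<\infty$. Let $\mathcal W$ be the $d$-dimensional space of the functions $w_e:=W(r)\,e\cdot\theta$, $e\in\R^d$. Far enough along the sequence, the following two statements hold.

\begin{lemma}\label{lem:upper}
The form $Q^\alpha_\Omega$ is positive definite on a subspace of $H^1_{\mathrm{odd}}(\Omega)$ of codimension at most $d+\dim\mathcal L$.
\end{lemma}

\begin{lemma}\label{lem:lower}
The form $Q^\alpha_\Omega$ is negative definite on $\mathcal W\oplus\mathcal L$.
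\end{lemma}

We now count dimensions, as in the comparison of Dirichlet and Neumann eigenvalues by Friedlander \cite{Fr91} and Filonov \cite{Fi04}. On even functions, the second Dirichlet eigenvalue of $\BB$ is $\min\{j_{\nu-1,2},j_{\nu+1,1}\}^2>j^2$. By domain monotonicity, that of $\Omega$ also exceeds $j^2$. Hence \eqref{eq:hyp} provides a nonzero odd $\phi\in H_0^1(\Omega)$ with $Q_\Omega(\phi)\le0$. The elements of $\mathcal W\oplus\mathcal L$ solve $\Delta u+j^2u=0$, so they are $Q^\alpha_\Omega$-orthogonal to $\phi$. By Lemma~\ref{lem:lower}, $\phi$ does not belong to $\mathcal W\oplus\mathcal L$, and adjoining it gives a space of dimension $d+\dim\mathcal L+1$ on which $Q^\alpha_\Omega\le0$. This contradicts Lemma~\ref{lem:upper} and proves the theorem.

\subsection{Proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By the choice of $\alpha$, the form $Q^\alpha_\BB$ has trivial kernel on $H^1_{\mathrm{odd}}(\BB)$. Being a compact perturbation of a coercive form, it is coercive on a subspace whose codimension equals its negative index.

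To bound this index, we separate variables. For a harmonic $Y$ of degree $\ell\ge3$, any function $a(r)Y(\theta)$ is the $Q^\alpha_\BB$-orthogonal sum of a multiple of $U_\ell(r)Y(\theta)$ and a function vanishing on $\Sp$. The form is positive on the latter, as $j_{\nu+\ell-1,1}>j$. For $\ell=1$, the form is nonnegative when $a(1)=0$. The index is therefore at most $d+\dim\mathcal L$.

The map $r\theta\mapsto rR(\theta)\theta$ is odd, and its differential tends to the identity in $L^\infty$. Thus the pull-back of $Q^\alpha_\Omega$ converges in norm to $Q^\alpha_\BB$, and coercivity persists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $e\in\Sp$; all estimates are uniform in $e$. Put $m_e:=\av{(e\cdot\theta)^2F_\Omega(\theta)}\ge0$. Since $\partial_ew_e=j^{-2}\partial_e^2\,U_0(|x|)$, formula \eqref{eq:FH} gives
\[
\frac1{|\Sp|}\int_\Omega\partial_ew_e\dd x=-m_e .
\]
The function $H_e:=|\nabla w_e|^2-j^2w_e^2-\partial_ew_e$ has zero integral over $\BB$, because $w_e$ is a Dirichlet eigenfunction with eigenvalue $j^2$. By Lemma~\ref{lem:bessel}(ii), up to errors $O((r-1)^2)$,
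\[
H_e=W'(W'-1)(e\cdot\theta)^2-\frac Wr\left(1-(e\cdot\theta)^2\right)
=-(r-1)\left(1+(d-2)(e\cdot\theta)^2\right).
\]
Integrating from $r=1$ to $r=R(\theta)$ and over $\Sp$, we obtain
\begin{equation}\label{eq:diag}
Q^\alpha_\Omega(w_e)\le Q_\Omega(w_e)\le-m_e-\tfrac13\|h\|^2 .
\end{equation}

Next, let $\varphi=U_\ell(r)Y(\theta)$ belong to a fixed basis of $\mathcal L$. As $Q_\BB(w_e,\varphi)=0$, expanding to first order gives
\[
Q^\alpha_\Omega(w_e,\varphi)=\left(U_\ell'(1)-\alpha U_\ell(1)\right)\av{h\,(e\cdot\theta)Y}+o(\|h\|).
\]
The function $(e\cdot\theta)Y$ is a sum of harmonics of the even degrees $\ell\pm1$. For a harmonic $Z$ of even degree $m$, formula \eqref{eq:FH} gives
\[
\av{F_\Omega Z}=\ir^mU_m(1)\av{hZ}+O(\|h\|^2).
\]
Here $U_m(1)\ne0$, and the left-hand side is $O(\av{F_\Omega})$ by \eqref{eq:hyp}. Further, $0\le F_\Omega\le C\|h\|$ on $\Sp$. Splitting $\Sp$ according to whether $|e\cdot\theta|\ge\tau$, we get
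\[
\av{F_\Omega}\le\tau^{-2}m_e+C\tau\|h\|\qquad\text{for every }\tau>0.
\]
Since $m_e\to0$ and $\tau$ is arbitrary, these estimates imply that
\begin{equation}\label{eq:off}
Q^\alpha_\Omega(w_e,\varphi)^2=o\left(m_e+\|h\|^2\right).
\end{equation}
On $\mathcal L$ the forms $Q^\alpha_\Omega$ converge to the negative definite form $Q^\alpha_\BB$. The lemma now follows from \eqref{eq:diag} and \eqref{eq:off}.
\end{proof}

\section{The diameter bound}\label{sec:diam}

We use Pr\'ekopa's theorem \cite{Pr73}: integrating a log-concave function over some of its variables gives a log-concave function of the others. Its consequence \eqref{eq:variance} is a known variance bound, cf.\ \cite{Ng14,BE19}. Bounding the logarithm of a zero-free Laplace transform through its values on the real axis is a standard step in quantitative versions of the Marcinkiewicz theorem, see \cite{EF21}.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
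Let $D:=\diam\Omega$. Position $\Omega$ so that its projection on the first axis is $(-D/2,D/2)$. The entire function $\Lambda(t):=\int_\Omega\er^{tx_1}\dd x$ has no zeros for $|t|<\kC(\Omega)$. On the real line, $\Phi:=\log\Lambda$ is strictly convex, and $\Phi'$ increases from $-D/2$ to $D/2$.

The cone $\{(t,x):t>0,\ x\in t\Omega\}$ is convex. Hence $t^d\Lambda(\pm t)=\int_{t\Omega}\er^{\pm x_1}\dd x$ is log-concave for $t>0$, that is,
\begin{equation}\label{eq:variance}
\Phi''(t)\le\frac d{t^2},\qquad t\in\R\setminus\{0\}.
\end{equation}
In particular, $\Phi''$ attains its maximum $S^2$, $S>0$, at some $t_0\in\R$. We have
\[
D=\int_\R\Phi''\dd t\le\int_\R\min\left\{S^2,\frac d{t^2}\right\}\dd t=4\sqrt d\,S,
\qquad
|t_0|\le\frac{\sqrt d}S\le\frac{4d}D .
\]

Suppose that $0<r<\kC(\Omega)-|t_0|$. Then $\Phi$ extends holomorphically to a neighbourhood of the disk $|t-t_0|\le r$. Since $|\Lambda(t)|\le\Lambda(\re t)$,
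\[
v(\vartheta):=\re\Phi(t_0+r\er^{\ir\vartheta})-\Phi(t_0)\le\tfrac12Dr|\cos\vartheta| .
\]
The function $v$ has mean zero, and its $\cos2\vartheta$ Fourier coefficient is $S^2r^2/2$. Thus
\[
\frac{S^2r^2}2=\frac1\pi\int_0^{2\pi}v(\vartheta)(1+\cos2\vartheta)\dd\vartheta
\le\frac{Dr}\pi\int_0^{2\pi}|\cos\vartheta|^3\dd\vartheta=\frac{8Dr}{3\pi}.
\]
This bounds $r$, and we conclude that
\[
\kC(\Omega)\le|t_0|+\frac{16D}{3\pi S^2}\le\left(4+\frac{256}{3\pi}\right)\frac dD<\frac{32d}D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
By scaling, assume that $|\Omega|=|\BB|$. The isodiametric inequality gives $\diam\Omega\ge2$, so $\kC(\Omega)\le16d$. The identity $d\int u^2=-2\int u\,x\cdot\nabla u$ for $u\in H_0^1(\BB)$ shows that $\sqrt{\lambda_1(\BB)}\ge d/2$. Both bounds now follow, since $j^2>\lambda_1(\BB)$, and $\lambda_1(\Omega)\ge\lambda_1(\BB)$ by the Faber--Krahn inequality.

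By Theorem~\ref{thm:diam}, a maximising sequence $\Omega_n$ has bounded diameters. By Blaschke's selection theorem, after translations a subsequence converges to a convex domain $\Omega$ of the same volume, and $\fhat{\Omega_n}\to\fhat{\Omega}$ locally uniformly in $\CC^d$. Hurwitz's theorem, applied on the complex line through the origin and a nearest zero of $\fhat{\Omega}$, gives $\limsup\kC(\Omega_n)\le\kC(\Omega)$. So $\Omega$ is a maximiser. By Theorem~\ref{thm:volume}, a ball is not one.
\end{proof}

\appendix

\section{Facts about Bessel functions}\label{app:bessel}

We use the notation of \S\ref{ssec:ideas}, and write $j_{\mu,n}$ for the $n$th positive zero of $J_\mu$.

\begin{lemma}\label{lem:bessel}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] If $Y$ is a spherical harmonic of degree $\ell$, then $U_\ell(r)Y(\theta)$ solves $\Delta u+j^2u=0$ in $\R^d$. For all $\rho\in\CC$ and all $\omega\in\CC^d$ with $\omega\cdot\omega=1$,
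\begin{equation}\label{eq:FH}
\mathfrak c^{-1}\av{Y(\theta)\,\er^{\ir j\rho\,\omega\cdot\theta}}=\ir^\ell\,U_\ell(\rho)\,Y(\omega).
\end{equation}
\item[\textup{(ii)}] We have $W=-U_1/j$, and $U_\ell(1)>0$ for $\ell\ge2$. Moreover,
\begin{align*}
U_0(1)&=-1,&U_0'(1)&=0,&U_0''(1)&=j^2,\\
W(1)&=0,&W'(1)&=1,&W''(1)&=1-d,\\
U_2(1)&=1,&U_2'(1)&=-d.
\end{align*}
\item[\textup{(iii)}] If $\rho^2=\zeta\cdot\zeta$, then $F_\BB(\zeta)=f(\rho):=-W(\rho)/\rho$. We have $f(1)=0$, $f'(1)=-1$ and $f''(1)=d+1$. The zeros of $F_\BB$ in the closed unit ball of $\CC^d$ are exactly the points of $\Sp$.
\item[\textup{(iv)}] For fixed $\ell\ge1$, we have $U_\ell(1)\to\ell-1$ and $V_\ell/d\to-\frac12$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For real $\rho$ and $\omega$, formula \eqref{eq:FH} is the classical expression for the Fourier transform of a spherical harmonic \cite[Chapter IV, \S3]{SW71}, and it implies the differential equation. Since $\rho^{-\ell}U_\ell(\rho)$ is even and entire, both sides are entire functions of $\zeta=\rho\omega$. This gives the complex case.

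(ii) The recurrence relations \cite[\S10.6]{DLMF} read $U_0'=-jU_1$ and, for $\ell\ge1$,
\begin{equation}\label{eq:rec}
U_{\ell-1}(1)+U_{\ell+1}(1)=\frac{d+2\ell-2}j\,U_\ell(1),\qquad
V_\ell=\frac j2\left(U_{\ell-1}(1)-U_{\ell+1}(1)\right).
\end{equation}
By definition, $U_1(1)=0$ and $U_2(1)=1$. Positivity for $\ell\ge2$ holds because $j_{\mu,1}$ increases with $\mu$. Now \eqref{eq:rec} gives $U_0(1)=-1$ and $V_2=-(d+2)/2$, that is, $U_2'(1)=-d$. The remaining values follow from $rU_0''+(d-1)U_0'+j^2rU_0=0$ and its derivative.

(iii) By \eqref{eq:FH} and the same differential equation,
\[
F_\BB(\zeta)=\int_0^1U_0(\rho r)\,r^{d-1}\dd r=-\frac{W(\rho)}\rho,
\]
and the values at $1$ follow from (ii). All zeros of $J_\nu$ are real \cite[\S10.21]{DLMF}. Hence at a zero of $F_\BB$ we have $|\re\zeta|^2-|\im\zeta|^2=(j_{\nu,n}/j)^2\ge1$ for some $n$. If also $|\zeta|\le1$, this forces $\zeta\in\Sp$.

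(iv) We have $j/d\to\frac12$ \cite[\S10.21]{DLMF}, so the coefficient in the first relation of \eqref{eq:rec} tends to $2$. Induction on $\ell$ gives the first limit, and the second relation then gives the other.
\end{proof}

\end{document}
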